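\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}

\title{Drawing maps on linear grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Despr\'e, Gon\c{c}alves and L\'ev\^eque carry a planar encoding over to
the torus by opening the surface along a unicellular map selected by a
Schnyder wood. We use a similar opening for graph drawing. On any fixed closed
surface of non-positive Euler characteristic, an essentially
3-connected map with $n$ vertices can be drawn in linear time on an
$O(n)\times O(n)$ grid, with convex faces, inside a convex polygon whose
glued sides match. This gives convex drawings of quadratic area on the
flat torus and the flat Klein bottle. It also leads to geodesic drawings
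of resolution $\Omega(1/n)$ on every closed hyperbolic surface. The last
two bounds are optimal.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed connected surface, orientable or not,
of Euler characteristic $2-\gamma\le0$. A graph $G$ embedded in $\Sigma$
lifts to an infinite plane graph $\widetilde G$ in the universal cover.
We call $G$ \emph{essentially simple} if $\widetilde G$ is simple, and
\emph{essentially 3-connected} if $\widetilde G$ is simple and
3-connected. It is a \emph{map} when its faces are open disks, and a map
with a single face is \emph{unicellular}. Embeddings that differ by a
homeomorphism of $\Sigma$ are identified. The letters $n$ and $m$ count
vertices and edges, so $m=O(n+\gamma)$ in an essentially simple map.

De Fraysseix, Pach and Pollack~\cite{FPP90} and Schnyder~\cite{Sch90}
proved that simple plane graphs have straight-line drawings on an
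$O(n)\times O(n)$ grid. For 3-connected graphs the faces can also be made
convex~\cite{Kan96,Fel01}. Straight-line drawings exist on flat
surfaces too~\cite{Moh96}, and geodesic drawings exist on hyperbolic
surfaces~\cite{CdV91}. The question is whether the planar bounds survive.

Most is known for the flat torus. Gon\c{c}alves and
L\'ev\^eque~\cite{GL14} draw simple toroidal graphs on an
$O(n^2)\times O(n^2)$ grid. Castelli Aleardi, Devillers and
Fusy~\cite{CDF18} obtain convex drawings of all essentially 3-connected
toroidal maps on an $O(n)\times O(n^{3/2})$ grid. Recently Castelli
Aleardi, Feng and Fusy~\cite{CFF26} reached a $2n\times5n$ grid for simple
toroidal triangulations. This settles the case of simple toroidal graphs
when convexity is not required. For convex drawings the best area
bound that we know of is still $O(n^{5/2})$.

On a general surface, one cuts along some edges and draws the resulting
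disk in a convex polygon, each path of the cut becoming two straight
sides. Duncan, Goodrich and Kobourov~\cite{DGK11} do this for the torus
on an $O(n)\times O(n^2)$ grid and ask for polynomial area in higher
genus. Chambers, Eppstein, Goodrich and L\"offler~\cite{CEGL12} answer
them: in a fixed polygon they obtain resolution $\Omega(1/n^3)$, or a
grid of side $O(n^6)$. In both works the two copies of a vertex need not
be at corresponding points of their sides, so the drawing does not glue
back into a drawing on the surface. Castelli Aleardi, Fusy and
Kostrygin~\cite{CFK14} make the copies match for the torus, on an
$O(n^4)\times O(n^4)$ grid.

We obtain linear size, convex faces and matching sides together, on
every surface $\Sigma$. For fixed $\Sigma$, an essentially 3-connected
map has such a drawing on an $O(n)\times O(n)$ grid, computable in linear
time (Theorem~\ref{th:surface}). On the flat torus and the flat Klein
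bottle this gives convex drawings of the optimal area $O(n^2)$
(Theorem~\ref{th:flat}). For any fixed hyperbolic metric, the same
construction gives geodesic drawings of the optimal resolution
$\Omega(1/n)$ (Theorem~\ref{th:hyp}). Our constants are large, and for
simple toroidal triangulations the grid of~\cite{CFF26} is much smaller
than ours.

There is also a consequence in the plane. Convex grid drawings of
internally 3-connected graphs whose outer polygon needs $k$ corners have
been studied for small values of $k$; see~\cite{MKN08,ZN10} for $k=4$
and~\cite{Miu23} for $k=5$. We obtain a grid of side $k^{O(1)}n$ for
every $k$.

Our plan resembles the encoding of toroidal triangulations by
Despr\'e, Gon\c{c}alves and L\'ev\^eque~\cite{DGL17}. There, a Schnyder
wood selects a unicellular map, shaped like a hexagon or a square, and a
planar rule rebuilds everything inside its unique face. The choice of the
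map rests on an accessibility property of the wood. Here too Schnyder
woods select a unicellular map, and the planar rule applied in its face
is Schnyder's face counting. Our requirement is that no part of the
graph is trapped against a single side. As we are not looking for a
bijection, the map need not be canonical. We can thus use planar Schnyder
woods of auxiliary graphs in place of the minimal toroidal one, and this
is why the genus is not restricted.

The main difficulty is that face counting fills a triangle, whereas the
face has at least four sides. We peel the face into pieces and give each
piece a small flat Schnyder drawing, close to a corner or to a marked
point of a side. Flat pieces joined by long edges already appear
in~\cite{DGK11,CEGL12}, and stretching the base of a drawing to prescribed
lengths appears in~\cite{CDF18}. What is new is that all the vertices
gather around a bounded number of points. The long edges then stay close
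to finitely many directions, so it is enough to flatten each piece by a
constant factor. No rounding is needed, so convexity is preserved.

Sections~\ref{sec:bridges} and~\ref{sec:woods} contain the tools on
bridges and on Schnyder woods. The unicellular map is chosen in
Section~\ref{sec:frame}. One peeling step is described in
Section~\ref{sec:peel}, and it is iterated in Section~\ref{sec:polygon}
to prove the main technical theorem. Section~\ref{sec:time} deals with
the running time. We deduce the grid drawings in Section~\ref{sec:grid}
and the hyperbolic drawings in Section~\ref{sec:hyp}.

\section{A few facts on bridges}
\label{sec:bridges}

A convex polygon always has a non-empty interior, and its \emph{corners}
are its extreme points. A cycle is \emph{drawn as a convex polygon} if it
runs once counterclockwise along the boundary of one. Its vertices need
not all be corners. A crossing-free straight-line drawing of a plane
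graph is \emph{convex} if the outer cycle and the boundaries of the inner
faces are drawn as convex polygons. It is a \emph{grid drawing} if its
vertices are in $\mathbb Z^2$.

A \emph{patch} is a simple plane graph whose outer face is bounded by a
cycle, and in which every non-empty set $Y$ of inner vertices has at
least three neighbors outside $Y$. It is \emph{triangulated} if its inner
faces are triangles. Joining a new vertex to all the outer vertices of a
patch gives a 3-connected planar graph, whose embedding is unique by
Whitney's theorem. This yields the following criterion.
\begin{itemize}
\item[(C)] A crossing-free straight-line drawing of a patch has the right
embedding and is convex as soon as the outer cycle is drawn as a convex
polygon containing the rest, and no inner vertex has an angle larger than
$\pi$.
\end{itemize}

Let $C$ be a cycle of a patch $H$. A \emph{bridge} of $C$ is a chord of
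$C$, or a component of $H-V(C)$ together with its edges to $C$. Its
\emph{attachments} are its vertices on $C$. We use the classical fact that
bridges inside $C$ do not overlap (see~\cite[Chapter~10]{BM08}).
\begin{itemize}
\item[(B)] If $\beta$ and $\beta'$ are distinct bridges inside $C$, then
all the attachments of $\beta'$ lie on one path of $C$ between two
consecutive attachments of $\beta$, ends included.
\end{itemize}

A \emph{cell} is a simple 3-connected plane graph. A cell is a patch. Its
outer cycle has no chord and its inner vertices induce a connected
graph~\cite{Tut63}, and every outer vertex has an inner neighbor.

Let $\beta$ be a bridge inside $C$ that is not a chord. The \emph{cell of
$\beta$} consists of $\beta$ and of an outer cycle through its
attachments, taken in the order of $C$. It is indeed 3-connected. After
the deletion of two vertices, every remaining inner vertex can still
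reach the outer cycle, and what remains of this cycle is connected, either
by itself or through the inner vertices. The edges of the outer cycle are
auxiliary, and we erase them when we insert a drawing of the cell in a
drawing of $H$. If $H$ is triangulated, then two edges that are
consecutive around $\beta$ and lead to different attachments lie on a
common triangle. So in this case the inner faces of the cell are faces of
$H$.

For $k\ge3$, a \emph{$k$-patch} is a patch whose outer cycle is divided
into paths $S_1,\dots,S_k$, in counterclockwise order, each with at least
one edge. These paths are its \emph{sides}. Two sides share at most one
vertex. A bridge of the outer cycle is \emph{local} if all its
attachments are on one side, and the $k$-patch is \emph{proper} if it has
no local bridge.

\begin{lemma}
\label{lem:split}
Let the outer cycle of a proper $k$-patch $H$ be drawn as a convex polygon
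with $k$ corners, each $S_j$ along one side. Then the outer cycles of the
cells of its bridges are drawn as convex polygons. Any convex drawings of
these cells that extend the given positions form, with the chords, a
convex drawing of $H$.
\end{lemma}

\begin{proof}
Three collinear boundary points of a convex polygon lie on one side.
Since no bridge is local, the attachments of a bridge that is not a chord
are not collinear, and the first assertion follows. Apart from its
attachments, each bridge is drawn in the relative interior of their convex
hull, which is interior to the polygon.

Consider two bridges, and let $u,v$ be the ends of the path given by~(B).
Each of the two outer paths from $u$ to $v$ contains all the attachments
of one of the bridges. So $u$ and $v$ are not on a common side, and the
line $uv$ weakly separates the two hulls. They are not both contained in
this line, since $H$ is simple. Hence their relative interiors are
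disjoint. The drawing is thus crossing-free, and~(C) applies.
\end{proof}

\section{Schnyder woods with moving roots}
\label{sec:woods}

Let $A$ be a cell with three outer vertices $r_0,r_1,r_2$ in
counterclockwise order, called the \emph{roots}. Let $f(A)$ be its number
of inner faces. Colors are taken modulo 3. In a \emph{Schnyder wood} of
$A$, each edge carries one colored arc (a \emph{one-way} edge) or two
opposite arcs of different colors (a \emph{two-way} edge). We need the
following results of Felsner.

\begin{theorem}[{\cite{Fel01}, see also \cite[Chapter~2]{Fel04}}]
\label{th:felsner}
The cell $A$ has a Schnyder wood, with the following properties.
\begin{enumerate}
\item Each vertex has one outgoing arc of each color, and these occur in
counterclockwise order. For $r_i$, the arc of color $i$ is a half-edge in
the outer face. The arcs entering in color $i$ lie in the closed
counterclockwise sector from the outgoing arc of color $i+1$ to that of
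color $i-1$. The outer path between $r_i$ and $r_j$ consists of two-way
edges of colors $i$ and $j$.
\item Following color $i$ from a vertex $v$ gives a path $\Pi_i(v)$ to
$r_i$. The three paths share only $v$. They divide the inner faces into
three sets $R_0(v),R_1(v),R_2(v)$, where $R_i(v)$ lies between
$\Pi_{i-1}(v)$ and $\Pi_{i+1}(v)$. The set $R_i(r_i)$ contains all the
inner faces.
\item If there is an arc of color $i$ from $u$ to $v$, then
$R_i(u)\subsetneq R_i(v)$. For $j\ne i$ we have $R_j(v)\subseteq R_j(u)$,
with equality if and only if there is an arc from $v$ to $u$ whose color is
neither $i$ nor $j$.
\item Placing each $v$ in a triangle, with barycentric coordinates
proportional to $|R_0(v)|$, $|R_1(v)|$, $|R_2(v)|$, gives a convex drawing.
\end{enumerate}
\end{theorem}

It is well known that the faces may be given weights (see for
instance~\cite{FZ08}). Give each inner face a weight at least $1$, and let
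$x_i(v)$ be the weight of $R_i(v)$. Choose a point $o$ and vectors $a,b$
with $\det(b,a)>0$. Put each vertex $v$ at
\begin{equation}
\label{eq:place}
o+x_0(v)\,a+x_2(v)\,b,
\end{equation}
and define the closed cones
\[
K_0=\cone(a,a-b),\qquad K_1=\cone(-b,-a),\qquad K_2=\cone(b-a,b).
\]
The six cones $\pm K_i$ tile the plane. We call their boundaries the
\emph{rays}. Item~3 translates as follows.
\begin{itemize}
\item[(D)] The vector of a one-way edge of color $i$ is in the interior of
$K_i$. The vector of a two-way edge of colors $i,j$, taken in the direction
of color $i$, is a non-zero vector of the ray $K_i\cap-K_j$.
\end{itemize}

The next lemma says that the gaps along one side can be prescribed, and
that the roots can be pulled away without moving anything else.

\begin{lemma}
\label{lem:move}
Let $A$ be a cell with counterclockwise outer cycle $s_0,\dots,s_t,z$.
There are positive integers $\delta_1,\dots,\delta_t$ of sum $f(A)$ with
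the following property. Let $o,a,b$ be as above, let $\tau_0=0$, and let
$\tau_i\ge\tau_{i-1}+\delta_i$ for $1\le i\le t$. Then $A$ has a convex
drawing with $s_i$ at $o+\tau_ib$ and $z$ at $o+\tau_ta$, which is a grid
drawing if $o,a,b$ and the $\tau_i$ are integral.

The drawing remains convex if $z,s_0,s_t$ are translated by any vectors of
$K_0,K_1,K_2$ respectively, provided that the last two vectors are
parallel to $b$ when $t\ge2$.
\end{lemma}

\begin{proof}
Take a Schnyder wood with roots $r_0=z$, $r_1=s_0$, $r_2=s_t$. The sets
$R_0(s_i)$ are empty, and the sets $R_2(s_i)$ increase strictly from the
empty set to the set of all inner faces. Let $\delta_i$ be the size of
$R_2(s_i)\setminus R_2(s_{i-1})$. Give weight $1$ to all the faces of this
set but one, and choose the last weight so that their total is
$\tau_i-\tau_{i-1}$. Then~\eqref{eq:place} puts the outer vertices where
required, and it is integral if the data are.

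Now translate the roots, possibly by zero. After an affine map we may
assume that $a,b$ are unit vectors at angle $\pi/3$, so that all six cones
have angle $\pi/3$. Move linearly from the convex drawing given by unit
weights to our placement.

The inner edges at $r_i$ are one-way edges entering in color $i$. So (D)
holds at all times for every edge that does not join two roots. The
vector of an edge from $r_i$ to $r_j$ is a non-zero vector of its initial
ray, plus a vector of $K_j$, plus a vector of $-K_i$. These are the two
cones adjacent to that ray. Hence no edge shrinks to a point, and every
edge stays at an angle smaller than $\pi/3$ from its initial direction.
Moreover, an edge that is parallel to a ray at some time is parallel to it
initially.

Follow each angle $\theta$ of an inner face continuously, as a real
number. It starts in $(0,\pi]$ and changes by less than $2\pi/3$, so
$\theta>-\pi$. At a root it starts at $\pi/3$ or less, so $\theta<\pi$. At
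any other vertex, it lies between the outgoing arcs of some colors $i$
and $i+1$. Its two edges then stay in the half-plane
$K_i\cup-K_{i-1}\cup K_{i+1}$. So $\theta\le\pi$, with equality only if
both edges are parallel to a ray.

The exterior angles $\pi-\theta$ of a face are thus non-negative. Their
sum is a multiple of $2\pi$ and varies continuously, so it equals $2\pi$.
Suppose that one of them is at least $\pi$. Then the edge vectors of the
face lie in a closed half-plane. As they sum to zero, they are all
parallel. So each $\theta$ is $0$ or $\pi$, and exactly two of them are
$0$. Some angle then equals $\pi$, so the whole face is parallel to a ray.
It was therefore flat initially, a contradiction. Hence all the exterior
angles are in $[0,\pi)$, and each inner face is drawn as a convex polygon.

The boundaries of the inner faces sum to the outer triangle. So this
triangle is counterclockwise, a generic point inside it lies in exactly
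one face, and a point outside lies in none. Extend the placement to a map
on the disk that is a homeomorphism on each closed face. Since all faces
have the same orientation, this map is open on the interior of the disk.
It therefore sends this interior injectively to the interior of the
triangle, and the drawing is crossing-free.
\end{proof}

The following complement is needed only for hyperbolic surfaces.

\begin{lemma}
\label{lem:height}
Suppose that $A$ is triangulated. In all the drawings of
Lemma~\ref{lem:move}, the heights of the inner faces are at least a
positive constant that depends only on $a$ and $b$.
\end{lemma}

\begin{proof}
Assume again that $a,b$ are unit vectors at angle $\pi/3$. If $A$ has $n'$
inner vertices, then it has $3n'+t-1$ inner edges, and these carry
$3n'+t-1$ arcs. So all inner edges are one-way. View $x_0,x_1,x_2$ as
affine functions on the plane. Each of them changes by at least $1$ along
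an inner edge, and every edge has length at least $1$. Translating the
roots preserves both facts.

The smallest height of a triangle starts from the vertex $v$ with the
largest angle $\theta\ge\pi/3$. Let $\ell,\ell'$ be the lengths of the two
sides at $v$. If $\theta\le2\pi/3$, this height is at least
$\ell\ell'\sin\theta/(\ell+\ell')\ge\sqrt3/4$.

Suppose that $\theta>2\pi/3$. Then $v$ is not a root $r_i$, where one of the
two edges points into $-K_i$ and the other is within $\pi/3$ of this cone.
So the two edges carry the outgoing arcs of $v$ in two colors $i$ and
$i+1$. The vertex $v$ is not one of $s_1,\dots,s_{t-1}$, where the arc of
color $0$ makes angles smaller than $2\pi/3$ with both outer edges. So
both edges are inner, and $x_{i-1}$ decreases by at least $1$ along each.
The height is then at least $\sqrt3/2$.
\end{proof}

\section{From maps to unicellular frames}
\label{sec:frame}

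Let $G$ be an essentially 3-connected map on $\Sigma$. A \emph{frame} of
$G$ is a subgraph that is a unicellular map of minimum degree at least
$2$. To obtain one, delete the edges crossed by a spanning tree of the
dual map, then delete leaves repeatedly. For a toroidal triangulation,
the hexagon or square of~\cite{DGL17} is a frame.

The \emph{nodes} of a frame are its vertices of degree at least $3$. They
divide it into \emph{branches}. By Euler's formula there are $\gamma-1$
more branches than nodes, so the number of branches is between $\gamma$
and $3(\gamma-1)$.

Cutting $\Sigma$ along a frame gives a plane graph $H$ with at most $2m$
edges and with two sides for each branch. The disk bounded by these sides
lifts to the universal cover, injectively on its interior. Since
$\widetilde G$ is infinite, simple and 3-connected, $H$ is a $k$-patch,
with $4\le k\le6(\gamma-1)$. The frame is \emph{proper} if $H$ is.

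Rerouting paths to remove local bridges is a classical technique; see
\cite{JMM97}, and~\cite{DGK11} for chords in a cut surface. We do it
along monochromatic paths of Schnyder woods.

\begin{lemma}
\label{lem:frame}
Every essentially 3-connected map on $\Sigma$ has a proper frame.
\end{lemma}

\begin{proof}
Consider a frame $U$ and a branch $B$, with sides $S$ and $S'$. We reroute
$B$ so that these two sides have no local bridge, and no other side gains
one. Doing so once for each branch proves the lemma.

View $B$ as a path with distinct ends $\alpha,\omega$, even if they are
the same node. Attach the local bridges of $S$ on one side of this path,
and those of $S'$ on the other. Add a vertex $r_1$ adjacent to $\alpha$, to
$\omega$, and to every vertex of $S$ at which a non-local bridge is
attached. Add $r_2$ in the same way for $S'$, and add the edge $r_1r_2$.
By~(B), the result is a plane graph $J$ with outer triangle
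$\omega r_1r_2$, in which $\alpha r_1r_2$ is a face.

The graph $J-\{r_1,r_2\}$ lies in the disk made of two copies of $H$ glued
along $B$. So it lifts to $\widetilde G$, and $J$ is simple. We claim that
$J$ is 3-connected. Delete two vertices. The remaining vertices among
$\alpha,\omega,r_1,r_2$ are in one component, because all their pairs
except $\alpha\omega$ are edges and $B$ joins $\alpha$ to $\omega$. Suppose
that there is another component $Y$. Either $Y$ avoids $B$, or both deleted
vertices are on $B$. In both cases no vertex of $Y$ is adjacent to $r_1$
or $r_2$, so all the edges of $G$ incident with $Y$ are in $J$. Then $Y$
lifts to a finite set with at most two neighbors in $\widetilde G$, a
contradiction.

Take a Schnyder wood of $J$ with roots $r_0=\omega,r_1,r_2$ and unit
weights. Let $B'=\Pi_0(\alpha)$. This path avoids $r_1$ and $r_2$, and it has
two further properties.

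First, $B'$ has no chord in $J$. Indeed, if $u$ precedes $v$ on $B'$, then
the vector from $u$ to $v$ is in $K_0$. By~(D), an edge $uv$ must then carry
the outgoing arc of $u$ in color $0$.

Second, every vertex $w\notin B'$ can reach $r_1$ or $r_2$ in $J-B'$.
Otherwise $\Pi_1(w)$ meets $B'$ at some $u$ and $\Pi_2(w)$ meets it at some
$v$. Then
\[
x_1(u)>x_1(w)\ge x_1(v)\qquad\text{and}\qquad x_2(v)>x_2(w)\ge x_2(u).
\]
This is impossible, as both $x_1$ and $x_2$ are non-increasing along $B'$.

Replace $B$ by $B'$ in $U$. Two curves of the face of $U$ that join
$\alpha$ to $\omega$, passing just beyond the local bridges of $S$ and of
$S'$, bound an open disk. This disk contains $B$ and $B'$ except for their
ends, and it avoids the rest of $U$. So we get a new frame, whose sides
correspond to those of $U$. Let $S_{\rm new}$ and $S'_{\rm new}$ be the two
sides of $B'$. Each component of $J-B'-\{r_1,r_2\}$ is adjacent to $r_1$ or
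to $r_2$, and by planarity not to both. By 3-connectivity it has at least
two neighbors on $B'$. They lie on $S_{\rm new}$ in the first case and on
$S'_{\rm new}$ in the second.

Consider a bridge $\beta$ of the new patch. Suppose that it contains none
of these components. As $B'$ has no chord in $J$, it is then an old bridge
that was not local to $S$ or $S'$, and it has the same attachments on the
same sides.

Otherwise, by symmetry, $\beta$ contains a component adjacent to $r_1$. So
it has two attachments on $S_{\rm new}$, and it contains an old non-local
bridge. The latter has an attachment $u$ outside $S$. If $u$ is still on
the frame, then it is an attachment of $\beta$ outside $S_{\rm new}$. If
not, then $u$ was an internal vertex of $S'$. It now lies in a component
adjacent to $r_2$, so $\beta$ has two attachments on $S'_{\rm new}$. In both
cases $\beta$ is not local.
\end{proof}

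\section{Peeling a cell and putting it back together}
\label{sec:peel}

Let $X$ be a cell. Let $S=(s_0,\dots,s_t)$, with $t\ge1$, be a
counterclockwise path of its outer cycle, and suppose that the set $Z$ of
the other outer vertices is not empty. We call $S$ the \emph{base}.

Some path joins $s_0$ to $s_t$ through inner vertices. So $S$ lies in a
2-connected block $D$ of $X-Z$, and $D$ contains an inner vertex of $X$.
The outer cycle of $D$ consists of $S$ and of another path $T$ from $s_0$ to
$s_t$. The \emph{core} $A$ of $X$ is obtained from $D$ by adding an outer
vertex $z$, adjacent to each vertex of $T$ that has a neighbor outside
$D$. Its outer cycle is $s_0,\dots,s_t,z$.

The path $T$ and the outer path of $X$ through $Z$ form a cycle. The
bridges inside this cycle are the \emph{links}. The cells of the links
that are not chords are the \emph{children} of $X$.

\begin{lemma}
\label{lem:core}
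The graph $X$ is the union of its outer cycle, of $D$ and of the links.
Each link has exactly one attachment outside $Z$, called its \emph{apex},
and this is an inner vertex of $A$. The core $A$ is a cell, and it is
triangulated if $X$ is.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $X-Z-D$. It has at most one neighbor in $D$,
since $D$ is a block. The inner vertices of $X$ induce a connected graph,
so this neighbor exists and is an inner vertex. Then $Y$ has at least two
neighbors in $Z$. Hence $X-D$ is connected and lies in the outer face of
$D$. As $D$ and the outer cycle of $X$ are induced subgraphs, the first two
assertions follow.

Thus $A$ is obtained from $X$ by contracting $X-D$ to $z$ and merging
parallel edges. The graph $A-z=D$ is 2-connected. For $u,v\in D$, the graph
$A-\{u,v\}$ is a contraction of the connected graph $X-\{u,v\}$. So $A$ is
3-connected.

If $X$ is triangulated, each edge of $T$ is on a triangle outside $D$. The
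third vertex of this triangle is in $Z$, because $D$ is a block. So $z$ is
adjacent to all of $T$, and $A$ is triangulated.
\end{proof}

We can recover a drawing of $X$ from a drawing of $A$ in which $z$ is free
to move.

\begin{lemma}
\label{lem:recover}
Let the outer cycle of $X$ be drawn as a convex polygon $Q$, with $S$ on a
segment. Let the inner vertices of $A$ be placed so that, for every point
$u\in\conv Z$, putting $z$ at $u$ gives a convex drawing of $A$. Then the
outer cycle of each child is drawn as a convex polygon. Any convex
drawings of the children that extend these positions complete a convex
drawing of $X$.
\end{lemma}

\begin{proof}
For $u\in Z$ the triangle $s_0s_tu$ is contained in $Q$. So $D$ is drawn
without crossings and, apart from $S$, in the interior of $Q$. Order $T$
and $Z$ starting from the end near $s_0$.

Let $v$ be the apex of a link $\beta$. It is interior to $Q$, so it sees the
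vertices of $Z$ in strict clockwise order. It is not in $\conv Z$, since $z$
cannot be put on another vertex. So it sees them within an angle smaller
than $\pi$. Let $Q_\beta$ be the convex hull of the attachments of $\beta$.
The point $v$ is an extreme point of $Q_\beta$, and the other attachments
lie on its boundary, in order, since they lie on that of $Q$. This proves
the first assertion.

Apart from its attachments, $\beta$ is drawn in the relative interior of
$Q_\beta$, which is interior to $Q$. The set $Q_\beta$ is a union of
segments $vu$ with $u\in\conv Z$. Each such segment is the edge $vz$ in a
crossing-free drawing of $A$. So $Q_\beta$ meets $D$ only at $v$.

Consider two links $\beta,\beta'$ with apexes $v,v'$. By~(B) we can name them
so that $v\le v'$ on $T$, and so that no attachment of $\beta$ in $Z$ comes
after the first attachment $u'$ of $\beta'$ in $Z$. Let $L$ be the line
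directed from $v'$ to $u'$. The vertices of $Z$ before $u'$ are strictly on
its left, and those after $u'$ are strictly on its right. If $v\ne v'$, then
$v$ is strictly on its left. This follows from the order of the edges at
$z$ in the drawing of $A$ with $z$ at $u'$. So $L$ weakly separates $Q_\beta$
from $Q_{\beta'}$. They are not both contained in $L$, since $X$ is simple.
Hence their relative interiors are disjoint, and the drawing of $X$ is
crossing-free.

It remains to check the angles in~(C). The inner vertices of the children,
and the inner vertices of $A$ not adjacent to $z$, keep the angles that they
have in a convex drawing. Any other inner vertex is the apex of a link. So
it has an edge that points towards some $u\in\conv Z$. This edge and its
edges in $D$ leave no angle larger than $\pi$, since $A$ is convex when $z$
is at $u$.
\end{proof}

\section{Drawing in a convex polygon}
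\label{sec:polygon}

Let $P$ be a convex polygon with corners $c_1,\dots,c_k$ in
counterclockwise order, and let $e_j=c_{j+1}-c_j$, with indices modulo
$k$. Mark a point $h_j$ strictly inside each side $[c_j,c_{j+1}]$. The $2k$
points $c_j,h_j$ are the \emph{landmarks}. We assume that any three
non-collinear landmarks span a triangle of area at least $1/2$. This holds
if the landmarks are integral, and in general it holds after scaling. Let
$d$ be an integer such that $P$ fits in an axis-parallel square of side $d$.
Given a number $\Lambda>0$, we set
\[
\mu=3d^2,\qquad M=600\,d^6\Lambda .
\]

Let $H$ be a $k$-patch, with a positive \emph{demand} $\delta(e)$ on each
outer edge. For each $j$, take a function $\sigma_j$ on the vertices of $S_j$
that goes from $-\Lambda$ to $\Lambda$ and increases by at least $\delta(e)$
along each edge $e$. Put the two ends of $S_j$ at $Mc_j$ and $Mc_{j+1}$, and
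put each other vertex $v$ of $S_j$ at
\begin{equation}
\label{eq:side}
Mh_j+2\mu\,\sigma_j(v)\,e_j .
\end{equation}
We call such a placement \emph{admissible}. A triangle in $P$ has area at
most $d^2/2$, so $h_j$ cuts off at least a fraction $1/d^2$ of its side at
each end. Since $M/d^2>2\mu\Lambda$, the points $Mh_j\pm2\mu\Lambda e_j$ lie
inside the corresponding side of $MP$. So an admissible placement draws the
outer cycle as the polygon $MP$.

We can now state the main technical result.

\begin{theorem}
\label{th:polygon}
Let $H$ be a proper $k$-patch with $m$ edges. There are positive integer
demands, of sum at most $3m$, such that for every $P$ as above and every
$\Lambda\ge3m$, each admissible placement extends to a convex drawing of
$H$ with the following properties.
\begin{itemize}
\item[(a)] If the landmarks, $\Lambda$ and the functions $\sigma_j$ are
integral, then it is a grid drawing.
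\item[(b)] If $H$ is triangulated, then the heights of its inner faces are at
least a positive constant that depends only on the landmarks and on $d$.
\end{itemize}
\end{theorem}

We first decompose $H$, and we give each vertex $v$ a landmark $\lambda(v)$.
The first vertex of $S_j$ gets $c_j$, and its internal vertices get $h_j$.
Start from the cells of the bridges of the outer cycle. Treat each cell
$X$ by one of the two rules below, and then treat its children.
\begin{itemize}
\item[]\emph{Type 1: some side $S_j$ contains at least two outer vertices of
$X$.} Choose one such $j$. The base consists of all the outer vertices of
$X$ that are on $S_j$. The inner vertices of the core get the landmark $h_j$.
\item[]\emph{Type 2: there is no such side.} The base is any outer edge
$s_0s_1$. The inner vertices of the core get the landmark $\lambda(s_0)$.
\end{itemize}
The next lemma shows in particular that the first rule defines a valid
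base. Sides of $P$ are taken to be closed.

\begin{lemma}
\label{lem:invariant}
Every cell $X$ of the decomposition has the following properties.
\begin{enumerate}
\item The landmarks of its outer vertices are in counterclockwise cyclic
order on the boundary of $P$, possibly with repetitions.
\item If at least two outer vertices have their landmark on
$[c_j,c_{j+1}]$, then all such vertices belong to $S_j$. They form a path of
the outer cycle of $X$, in the order of $S_j$, and this path misses some
outer vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
This holds for the initial cells because $H$ is proper. The outer cycle of
a child is obtained by replacing the base by the apex and keeping a
subsequence of $Z$.

Let $X$ be of type~1, with its base on $S_j$. By property~2, no vertex of
$Z$ has its landmark on $[c_j,c_{j+1}]$. So the apex is the only outer
vertex of the child with a landmark on this side, and the cyclic order is
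preserved. Let $i\ne j$. The landmark $h_j$ is not on $[c_i,c_{i+1}]$. The
path given by property~2 for $i$, if any, shares at most one vertex with
the base. So it meets $Z$ in an interval, and property~2 passes to the
child.

If $X$ is of type~2, then by property~2 no two of its outer vertices have
landmarks on a common side. The sequence of landmarks of a child is a
subsequence of that of $X$, so both properties hold.
\end{proof}

Each inner vertex of $H$ is an inner vertex of exactly one core. By Euler's
formula, $f(A)$ is at most the number of inner edges of the core $A$. This
is at most the sum of the degrees in $H$ of the inner vertices of $A$. Hence
\begin{equation}
\label{eq:sum}
\sum_A f(A)\le2m .
\end{equation}

We now define the demands. Start with demand $1$ on every outer edge. For
each cell of type~1, with base $s_0,\dots,s_t$ on $S_j$, take the numbers
$\delta_i$ given by Lemma~\ref{lem:move} for its core. Add $\delta_i$ to the
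demand of one edge of $S_j$ between $s_{i-1}$ and $s_i$. By~\eqref{eq:sum},
the total is at most $3m$.

Fix an admissible placement. We place the inner vertices of the cores by
Lemma~\ref{lem:move}, parents before children, and we identify each vertex
with its position. For a cell of type~1 with base on $S_j$, we use
\[
a=e_{j+1}+\mu e_j,\qquad b=2\mu e_j,\qquad o=Mh_j+\sigma_j(s_0)\,b,\qquad
\tau_i=\sigma_j(s_i)-\sigma_j(s_0).
\]
For a cell of type~2, let $q_0=s_0,\ q_1=s_1,\ q_2,\dots,q_r$ be its outer
cycle, and let $y_i=\lambda(q_i)-\lambda(q_0)$. The landmarks
$\lambda(q_i)$ are distinct and in counterclockwise order, and no three are
collinear. So $1\le\det(y_i,y_l)\le d^2$ for $1\le i<l\le r$. We use
\[
a=\mu y_1+2y_r,\qquad b=(\mu+1)y_1+y_r,\qquad o=s_0,\qquad \tau_1=f(A).
\]
In both cases $\det(b,a)>0$ and $\tau_i-\tau_{i-1}\ge\delta_i$.

Let $\Delta$ be the triangle with corners $o$, $o+\tau_tb$ and
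$o+\tau_ta$. It contains the newly placed vertices. Distances below are in
the maximum norm. The vectors $a$, $b$ and $a-b$ have norm at most
$\kappa=6d^3$. Set $\rho=4\kappa\Lambda$.

\begin{lemma}
\label{lem:close}
Every vertex $v$ is within distance $\rho$ of $M\lambda(v)$. If $v$ is an
inner vertex of a core, so is every point of the corresponding triangle
$\Delta$.
\end{lemma}

\begin{proof}
For the outer vertices of $H$ the distance is at most $\kappa\Lambda$. For a
cell of type~1 we have $\tau_t\le2\Lambda$, so $\Delta$ is within
$3\kappa\Lambda$ of $Mh_j$. For a cell of type~2, the triangle $\Delta$ is
within $\kappa f(A)$ of $s_0$. This vertex has the same landmark, and it is
an outer vertex of $H$ or was placed with the core of an ancestor.
By~\eqref{eq:sum}, these successive increases add up to at most
$2m\kappa\le\kappa\Lambda$.
\end{proof}

\begin{lemma}
\label{lem:cones}
For every cell of the decomposition and every $u\in\conv Z$, putting $z$ at
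$u$ gives a convex drawing of the core.
\end{lemma}

\begin{proof}
We check that the three roots are at positions allowed by
Lemma~\ref{lem:move}. For a cell of type~1, the vertex $s_i$ is at
$o+\tau_ib$ unless it is an end of $S_j$. In that case it is $s_0$ or $s_t$,
and it has been translated outwards, parallel to $b$. This is allowed. For
a cell of type~2, we have $t=1$ and $s_0=o$. So we must prove that
\begin{equation}
\label{eq:goal}
Z\subseteq o+\tau_ta+K_0,\qquad\text{and, for type 2,}\qquad
s_1\in o+\tau_1b+K_2 .
\end{equation}
A vector $y$ is in $K_0$ when $\det(a,y)$ and $\det(y,a-b)$ are
non-negative. It is in $K_2$ when $\det(b-a,y)$ and $\det(y,b)$ are
non-negative. We first evaluate these determinants on landmarks.

For type~1, let $u\in Z$ and $y=\lambda(u)-h_j$. By
Lemma~\ref{lem:invariant}, $\lambda(u)$ is not on $[c_j,c_{j+1}]$, so
$\det(e_j,y)\ge1$. As $a-b=e_{j+1}-\mu e_j$, both $\det(a,y)$ and
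$\det(y,a-b)$ are at least
\[
\mu\det(e_j,y)-|\det(e_{j+1},y)|\ \ge\ \mu-2d^2\ \ge\ 1 .
\]
For type~2 we have $a-b=y_r-y_1$. So, for $2\le i\le r$,
\begin{align*}
\det(a,y_i)&=\mu\det(y_1,y_i)-2\det(y_i,y_r)\ge\mu-2d^2\ge1,\\
\det(y_i,a-b)&=\det(y_i,y_r)+\det(y_1,y_i)\ge1,\\
\det(b-a,y_1)&=\det(y_1,b)=\det(y_1,y_r)\ge1 .
\end{align*}

By Lemma~\ref{lem:close}, each vector to be tested in~\eqref{eq:goal} has the
form $My+\varepsilon$, where $y$ is the corresponding difference of
landmarks and $\|\varepsilon\|\le2\rho$. The term $My$ contributes at least
$M$ to each determinant. The term $\varepsilon$ changes it by at most
$4\kappa\rho=576\,d^6\Lambda<M$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polygon}]
By Lemma~\ref{lem:split}, the outer cycles of the initial cells are drawn as
convex polygons. By Lemmas~\ref{lem:cones} and~\ref{lem:recover}, this
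passes from each cell to its children. Going back from children to
parents, Lemma~\ref{lem:recover} shows that every cell has a convex
drawing. Then so has $H$, by Lemma~\ref{lem:split}. Under the assumptions
of~(a), all the data given to Lemma~\ref{lem:move} are integral, which
proves~(a).

For~(b), let $F$ be an inner face. If $F$ contains an inner vertex of $H$,
consider the last cell in which one of its vertices is inner. Then $F$ is a
face of this cell, its vertices are in $D\cup Z$, and one of them is an inner
vertex $v$ of the core. If at most one vertex of $F$ is in $Z$, then $F$ is a
face in one of the drawings of Lemma~\ref{lem:cones}. The landmarks and $d$
allow only finitely many pairs $(a,b)$, so Lemma~\ref{lem:height} gives the
bound.

There remain the faces with two vertices in $Z$, and those with three outer
vertices of $H$. In the first case $\lambda(v)$ shares no side of $P$ with
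the landmark of a vertex of $Z$. So by Lemma~\ref{lem:invariant}, in both
cases one of the following holds.
\begin{itemize}
\item The three landmarks of $F$ are not collinear. As
$\rho=M/(25d^3)$, twice the area of $F$ is at least
$M^2-8Md\rho-8\rho^2\ge M$.
\item Two vertices of $F$ are on a side $S_i$, and the landmark of the third
is not on $[c_i,c_{i+1}]$. The first two differ by at least $2\mu$ times
$e_i$, so twice the area is at least $2\mu(M-2d\rho)\ge M$.
\end{itemize}
The sides of $F$ have Euclidean length at most $2Md$. So its heights are at
least $1/(2d)$.
\end{proof}

\section{Linear complexity}
\label{sec:time}

We count arithmetic operations at unit cost. A Schnyder wood of a cell
can be found in linear time~\cite{DTV99}. The weights of all the regions can
also be computed in linear time, as follows. Using a spanning tree of the
dual, compute an antisymmetric function on the directed edges whose sum
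around each inner face is the weight of that face. The weight of a region
is the sum of this function along its boundary. It can be read from prefix
sums along the three monochromatic trees and along the outer cycle.

So rerouting one branch in Lemma~\ref{lem:frame} takes time $O(m)$, and a
proper frame is found in time $O(\gamma m)$.

In Section~\ref{sec:polygon}, treating a cell takes time linear in its size,
and this size is at most twice the sum of the degrees of its inner
vertices. Cells of the same generation have disjoint sets of inner
vertices, so one generation takes time $O(m)$. After a step of type~1 on
$S_j$, no descendant has an outer vertex on $S_j$. A cell of type~2 has at
most $k$ outer vertices, and its children are of type~2 with fewer outer
vertices. Hence there are at most $2k$ generations. The demands and the
drawing of Theorem~\ref{th:polygon} are thus computed in time $O(km)$.

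\section{Grid drawings}
\label{sec:grid}

Suppose that some sides of a $k$-patch are \emph{glued} in disjoint pairs.
This means that the two sides of a pair have the same number of edges and
are identified, in one direction or the other. In a drawing, two glued
sides \emph{match} if this identification is given by an affine map between
the two segments.

\begin{theorem}
\label{th:grid}
Let $H$ be a proper $k$-patch with $m$ edges, some of whose sides are glued.
Let $P$ be a convex polygon with $k$ corners, all in $2\mathbb Z^2$, that fits
in an axis-parallel square of integer side $d$. Let $M=1800\,d^6m$. In time
$O(km)$ one can compute a convex grid drawing of $H$ in which the sides of
$H$ are those of $MP$, and glued sides match.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:polygon} with $\Lambda=3m$ and with $h_j$ the midpoint
of its side. Define the length of an outer edge as its demand, plus the
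demand of the edge glued to it if there is one. Every side has length at
most $\Lambda$. For an internal vertex $v$ of $S_j$, let
\begin{equation}
\label{eq:sigma}
\sigma_j(v)=(\text{length of $S_j$ before $v$})-(\text{length of $S_j$ after $v$}).
\end{equation}
This gives an integral admissible placement. The vertex $v$ lies at the
fraction $\frac12+2\mu\sigma_j(v)/M$ of its side. Its copy has the same value
of $\sigma$ if the two sides are glued in the same direction, and the
opposite value otherwise. So glued sides match.
\end{proof}

For every $k$, such a polygon exists with $d=O(k^{3/2})$~\cite{Jar26}. The
grid then has side $Md=O(k^{11}m)$.

The assumption on $H$ cannot be weakened. Consider a convex drawing with $k$
outer corners, in which all inner vertices have degree at least $3$. Every
non-empty set of inner vertices lies in the convex hull of its neighbors.
These neighbors are therefore not collinear, and the graph is a proper
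$k$-patch. So \emph{every plane graph that has such a drawing has one on a
grid of side $O(k^{11}n)$}. Together with Lemma~\ref{lem:frame}, we also get
our result for general surfaces.

\begin{theorem}
\label{th:surface}
Let $G$ be an essentially 3-connected map on $\Sigma$ with $m$ edges. In time
$O(\gamma m)$ one can cut $G$ along a frame and compute a convex grid drawing
of the resulting disk, on a grid of side $O(\gamma^{11}m)$. The outer polygon
has at most $6(\gamma-1)$ sides, and each branch appears as two matching
sides. For a fixed surface, the grid has size $O(n)\times O(n)$ and the time
is $O(n)$.
\end{theorem}

The \emph{flat torus} and the \emph{flat Klein bottle} of integer size $N$ are
the quotients of $\mathbb R^2$ by the group generated by
$(x,y)\mapsto(x+N,y)$ and by $(x,y)\mapsto(x,y+N)$, respectively
$(x,y)\mapsto(-x,y+N)$. A drawing on these surfaces is a convex grid drawing
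if its lift to the plane is crossing-free and has straight edges, convex
faces and integral vertices.

\begin{theorem}
\label{th:flat}
Every essentially 3-connected map with $n$ vertices on the torus or on the
Klein bottle has a convex grid drawing on the corresponding flat surface
of size $O(n)$. It can be computed in linear time. Some such maps need area
$\Omega(n^2)$.
\end{theorem}

\begin{proof}
Take a proper frame. As $\gamma=2$, it has one node of degree $4$ or two nodes
of degree $3$. So it is a subdivision of two loops at a vertex, of a triple
edge, or of two loops joined by an edge. Up to symmetry, these graphs have
three, two and one unicellular embeddings respectively. Here are the six
boundary words, each with the corners of a convex polygon.
\[
\begin{array}{lll}
\text{torus}&aba^{-1}b^{-1}&(-4,0),(4,0),(4,8),(-4,8)\\
&abca^{-1}b^{-1}c^{-1}&(5,-3),(3,3),(-3,5),(-5,3),(-3,-3),(3,-5)\\[3pt]
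\text{Klein bottle}&abab^{-1}&(-4,0),(4,0),(4,8),(-4,8)\\
&aabb&(2,0),(6,8),(2,16),(-2,8)\\
&acabc^{-1}b&(2,0),(6,2),(6,8),(2,10),(-2,8),(-2,2)\\
&aacbbc^{-1}&(3,0),(5,8),(3,16),(1,16),(-1,8),(1,0)
\end{array}
\]
Each polygon is a fundamental domain of the flat surface of size $8$, and
the group pairs its sides according to the word. Double it and apply
Theorem~\ref{th:grid}. Since glued sides match, the drawing descends to the
flat surface of size $16M=O(n)$.

For the lower bound, insert $q=\Omega(n)$ disjoint nested triangles in a face
of a fixed simple triangulation, and triangulate between them. In a grid
drawing, the outermost one lifts to a lattice triangle whose area
$\mathcal A$ is at most that of the surface. By Minkowski's theorem, some
non-zero integer linear form has absolute value at most
$\sqrt{2\mathcal A}$ on two of its side vectors. So the range of this form on
the triangle has length at most $2\sqrt{2\mathcal A}$. This length drops by at
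least $2$ from each nested triangle to the next. Hence
$\mathcal A\ge(q-1)^2/2$.
\end{proof}

\section{Hyperbolic surfaces}
\label{sec:hyp}

In this section $\gamma\ge3$, and $\Sigma$ has a fixed hyperbolic metric. A
\emph{geodesic drawing} is an embedding whose edges are geodesic arcs. Its
\emph{resolution} is the smallest distance between two disjoint elements,
vertices or closed edges, of its lift to the hyperbolic plane.

\begin{theorem}
\label{th:hyp}
For every closed hyperbolic surface $\Sigma$ there is a constant $c>0$ such
that every essentially simple graph with $n$ vertices embedded in $\Sigma$ has
a geodesic drawing of resolution at least $c/n$. For some such graphs, all
geodesic drawings have resolution $O(1/n)$.
\end{theorem}

We first need a replacement for the table of Section~\ref{sec:grid}. The
next lemma is a version of Tutte's spring theorem~\cite{Tut63}, and its
proof follows the classical argument. For triangulations of hyperbolic
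surfaces see~\cite{CdV91}, and for essentially 3-connected maps on
orientable ones see~\cite{LL26}. We include a proof that also covers the
non-orientable case.

\begin{lemma}
\label{lem:tutte}
Every unicellular map $U$ on $\Sigma$ of minimum degree at least $3$ has a
geodesic drawing whose face lifts to a convex polygon with all angles
smaller than $\pi$.
\end{lemma}

\begin{proof}
We start by showing that $\widetilde U$ is 3-connected. Let $r>0$. For each
angle of $U$, at a vertex of degree $q$, take a hyperbolic kite with two sides
of length $r$ leaving a center, right angles at their ends, and angle
$2\pi/q$ opposite the center. Its central angle $\varphi$ satisfies
$\cosh r\,\sin(\varphi/2)=\cos(\pi/q)$. As $r$ grows, the sum of the central
angles decreases from $2\pi(\gamma-1)>2\pi$ to $0$. For some $r$ it equals
$2\pi$, and the kites then form a strictly convex polygon. The two sides
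that correspond to an edge of $U$ have equal lengths, and the angles at each
vertex of $U$ sum to $2\pi$. So $\widetilde U$ is the graph of an edge-to-edge
tiling of the hyperbolic plane by strictly convex polygons. The tiles
around any vertex form a disk bounded by a cycle. Hence $\widetilde U$ is
simple and 3-connected.

Return to the given metric. Among the maps from the graph $U$ to $\Sigma$ that
are homotopic to the inclusion and geodesic on edges, take one that minimizes
the sum of the squared edge lengths. It exists by compactness. Its lift $p$
is at bounded distance from the inclusion of $\widetilde U$. At each vertex,
the unit tangent vectors of the edges of positive length, weighted by these
lengths, sum to zero. We refer to this as balance. For a line $L$, let $V^+$
and $V^-$ be the sets of vertices that $p$ sends strictly to either side of
$L$.

\emph{The sets $V^+$ and $V^-$ induce connected graphs.} Let $\psi$ be the
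hyperbolic sine of the signed distance to $L$. It satisfies $\psi''=\psi$ along
geodesics. Let $\eta$ be the least positive edge length. From a vertex of
$V^+$, follow edges of length zero to a vertex that has an edge of positive
length. By balance, $\psi$ has a non-negative initial derivative along one
such edge. Following this edge multiplies $\psi$ by at least $\cosh\eta$. So we
can go arbitrarily far from $L$ within $V^+$. The points of a half-plane that
are beyond a given distance from its boundary form a connected set. The
faces of $\widetilde U$ have bounded diameter, and $p$ moves vertices by a
bounded distance. Hence any two vertices of $V^+$ far enough from $L$ are
joined within $V^+$. The same holds for $V^-$.

\emph{Every vertex on $L$ has neighbors in both $V^+$ and $V^-$.} By balance,
this holds for a vertex with some neighbor off $L$. Suppose that $Y$ is a
component of the graph induced by the other vertices on $L$. It has at least
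three neighbors, each adjacent to both $V^+$ and $V^-$. This gives a
$K_{3,3}$ minor, contradicting planarity.

Now add a new vertex in each face, adjacent to all the vertices of that
face. The graph remains planar. No three vertices of a face are sent to one
line, since with $V^+$, $V^-$ and the new vertex they would give a $K_{3,3}$
minor. In particular no edge has length zero.

Let $L$ be the line through an edge $uv$. By 3-connectivity, some path of
$\widetilde U-\{u,v\}$ joins $V^+$ to $V^-$. If a face containing $uv$ met both
sets, then its new vertex would give a $K_5$ minor with $u,v,V^+,V^-$. If both
faces containing $uv$ met $V^+$, say, then their two new vertices and $V^-$
would give a $K_{3,3}$ minor with $u,v,V^+$. So every face is sent to a strictly
convex polygon, and adjacent faces lie on opposite sides of their common
edge.

Thus our map extends to a branched covering of $\Sigma$ by itself. Since the
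Euler characteristic is negative, the Riemann--Hurwitz formula shows that
it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
We first reduce to triangulations. Add $O(n)$ paths of length $3$ to make
every face a disk. In each face, insert a cycle with one vertex for each angle
and one for each edge of the boundary walk, in their natural order. Join
each of these vertices to the vertex of its angle, or to the two ends of its
edge. Then join the whole cycle to a new central vertex. We get an
essentially simple triangulation with $O(n)$ edges. It is essentially
3-connected, since in its lift the neighbors of each vertex form a cycle.

Cut it along a proper frame, to get a triangulated patch $H$ with $m=O(n)$
edges. Up to subdivision and homeomorphism, there are finitely many frames on
$\Sigma$. Fix a drawing of each by Lemma~\ref{lem:tutte}. In the Klein model,
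where geodesics are straight, the face of our frame is a Euclidean convex
polygon. Mark the hyperbolic midpoints of its sides, and scale it to obtain a
polygon $P$ as in Section~\ref{sec:polygon}. All the constants below depend
only on $\Sigma$.

On a compact part of the Klein model, Euclidean and hyperbolic distances
agree up to a constant factor. So when the face is identified with $MP$, a
segment of hyperbolic length $\ell$ has Euclidean length $\Theta(M\ell)$. In
particular there is a constant $C\ge1$, independent of $M$, such that along
such a segment of a side, the parameter $\sigma_j$ of~\eqref{eq:side} changes by
between $M\ell/C$ and $CM\ell$. Take $\Lambda=6C^2m$, so that $M=O(n)$.

For an internal vertex $v$ of a branch, let $\sigma(v)\in[-3m,3m]$ be given
by~\eqref{eq:sigma}. Put $v$ at signed hyperbolic distance $C\sigma(v)/M$ from
the midpoint of the branch. This point is inside the branch, because each
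half of it has length at least $\Lambda/(CM)=6Cm/M$. On both copies of the
branch, the parameters of the internal vertices lie in
$[-\Lambda/2,\Lambda/2]$, and consecutive ones differ by at least the demand of
the edge between them. As $\Lambda/2\ge3m$, the first and last demands are met
too. So the placement is admissible.

Theorem~\ref{th:polygon} now gives a drawing of $H$, which glues into a geodesic
drawing on $\Sigma$. By~(b), in each face every vertex is at hyperbolic distance
$\Omega(1/M)$ from the opposite side. So in the lift, the open star of every
vertex contains the disk of radius $\Omega(1/n)$ around it. This bounds the
distance from a vertex to any element disjoint from it. Finally, edges have
bounded length, so two nearby edges lie in a ball of bounded radius. In the
Klein model centered there, the Euclidean distance between two disjoint
segments is attained at an end of one of them. So disjoint edges are also at
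distance $\Omega(1/n)$.

For the last assertion, take a graph with $q=\Omega(n)$ disjoint nested
triangles in a disk. In a drawing of resolution $\varepsilon$, a lift of the
outermost triangle contains a disk of radius $(q-1)\varepsilon$. The inradius of
a hyperbolic triangle is less than $1$, so $\varepsilon=O(1/n)$.
\end{proof}

The dependence on the surface remains open. We have not tried to lower the
exponent of $\gamma$ in Theorem~\ref{th:surface}, and our proof gives no
explicit value for the constant of Theorem~\ref{th:hyp}. It would be
interesting to know whether every surface with $\gamma\ge3$ has a hyperbolic
metric for which $1/c$ is polynomial in $\gamma$.

\end{document}
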